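# Hidden convexity, Picone's inequality and positive eigenfunctions: one triangle inequality and one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the main results of Brasco and Franzina's *Convexity properties of Dirichlet integrals and Picone-type inequalities*. Their convexity principles, local and discrete, all follow from the triangle inequality, and each local principle is equivalent to convexity of the integrand. A single test function then yields both the minimum principle and the theorem that nonnegative eigenfunctions are minimizers, for local and fractional energies and for all $1<q\le p$.

## 1. Statements

The main results of [BF] are three equivalent convexity principles and a theorem on positive eigenfunctions. We state them as Theorems A and B.

Fix $1<q\le p<\infty$ and a nonempty open set $\Omega\subset\mathbb R^N$. We treat two settings together.

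* **Local:** $Df=\nabla f(x)$ for $x\in\Omega$, and $H:\mathbb R^N\to[0,\infty)$ is positively $p$-homogeneous.
* **Nonlocal:** $Df=f(x)-f(y)$ for $x,y\in\mathbb R^N$, and $H(z)=|z|^p$ on $\mathbb R$.

When $H$ is differentiable we put $a=\frac1p\nabla H$. Euler's identity reads $a(z)\cdot z=H(z)$.

### The convexity principles

In the local setting, the functions $u,v$ in the following statements are assumed differentiable.

**(K) Kinetic energy.** The function $(m,z)\mapsto H(z)/m^\beta$ is convex on $\{m>0\}$, where $\beta=p(q-1)/q$. As $q$ varies, $\beta$ covers $(0,p-1]$.

**(C) Hidden convexity.** For all $u,v\ge0$ and $t\in[0,1]$, the function $\sigma_t=((1-t)u^q+tv^q)^{1/q}$ satisfies
$$H(D\sigma_t)\le(1-t)H(Du)+tH(Dv).$$

**(P) Picone's inequality** (for differentiable $H$). For all $u>0$ and $v\ge0$,
$$a(Du)\cdot D\Big(\frac{v^q}{u^{q-1}}\Big)\le H(Dv)^{q/p}\,H(Du)^{1-q/p},$$
where the last factor is $1$ if $q=p$.

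**Theorem A.** *If $H$ is convex, then (K), (C) and (P) hold, in both settings. Conversely, in the local setting each of them implies that $H$ is convex. In particular, the three principles are equivalent.*

This contains Propositions 2.3, 2.6, 2.9, 4.1 and 4.2 of [BF], and the equivalences of its Section 3.

### Positive eigenfunctions

We now add the following hypotheses and notation.

* **Local:** $\Omega$ is connected and has finite measure. The function $H$ is $C^1$, convex and even, with $C^{-1}|z|^p\le H(z)\le C|z|^p$. The measure $\mu$ is Lebesgue measure on $\Omega$.
* **Nonlocal:** $\Omega$ is bounded, $0<s<1$, and $d\mu=|x-y|^{-N-sp}\,dx\,dy$ on $\mathbb R^N\times\mathbb R^N$.

Let $E(f)=\int H(Df)\,d\mu$, and let $X$ be the completion of $C_c^\infty(\Omega)$ in the norm $E^{1/p}$. Thus $X$ is $W^{1,p}_0(\Omega)$ or $W^{s,p}_0(\Omega)$. As usual, $X$ is continuously embedded in $L^p(\Omega)\subset L^q(\Omega)$, and its elements vanish outside $\Omega$. Set
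$$\lambda_{p,q}=\inf\{E(f): f\in X,\ \|f\|_q=1\}.$$

**Theorem B.** *In either setting, let $u\in X$ with $u\ge0$ and $u\not\equiv0$.*

*(a) If $\int a(Du)\cdot D\psi\,d\mu\ge0$ for all $0\le\psi\in C_c^\infty(\Omega)$, then $u>0$ almost everywhere in $\Omega$.*

*(b) If $\lambda>0$ and*
$$\int a(Du)\cdot D\psi\,d\mu=\lambda\int_\Omega u^{q-1}\psi\,dx\qquad\text{for all }\psi\in X,$$
*then $\lambda\|u\|_q^{q-p}=\lambda_{p,q}$, and $u/\|u\|_q$ attains the infimum.*

This contains Theorems 5.1, 6.1 and A.1 of [BF]. The nonlocal statements there also assume that $\Omega$ is connected, which is known to be unnecessary; see [DQ].

## 2. Previous proofs and what is new

**Theorem A.** For $q=p$, hidden convexity goes back to Benguria (see [BBL]) and Díaz–Saá [DS], and the local Picone inequality for the $p$-Laplacian is due to Allegretto–Huang [AH].

In [BF] the five inequalities have separate proofs:

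* (K) uses Legendre duality.
* Local (C) is reduced to a result of [BF0].
* Local (P) is proved for $q=p$ and then extended to $q<p$.
* Discrete (C) uses the triangle inequality in $\ell^q$, following [FP].
* Discrete (P) is reduced by cases to a lemma of [FS]. Direct convexity proofs of this inequality are also known, for example [Su, Lemma 5.3].

The equivalence of (C) and (P) is obtained by differentiating along $\sigma_t$ and reparametrizing the curve.

We extend the observation of [FP] so that one inequality, (2) below, gives (C) and (P) in both settings and for all $q$. The equivalences then need only an evaluation at one point.

**Theorem B.** In [BF], part (a) rests on Trudinger's Harnack inequality [T] in the local case and on the logarithmic lemma of [DKP] in the nonlocal case. The case $q=p$ of part (b) is quoted from earlier papers.

The simplest treatment of both settings that I know is by Volkov and Voinalovych [VV, Lemmas 2.1–2.3]. It covers $q=p$ and $H=|z|^p$, avoids [T] and [DKP], and quotes the discrete Picone inequality. It uses three families of test functions, whereas the proof below uses one.

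| Step | [VV] | This paper |
|---|---|---|
| Local positivity | logarithmic estimate, Poincaré inequality on balls, chains of balls | divide the logarithmic estimate by $\log\varepsilon$ |
| Nonlocal positivity | a separate test function and pointwise bound, then Fatou's lemma | Fatou's lemma applied to Picone's inequality itself |
| Minimality | a minimizer obtained by compactness, a truncation, two limits | the same test function, one limit |
| $q<p$ | not treated | Jensen's inequality |

The contribution of this paper is these shorter proofs; their ingredients are classical. The test function is that of [AH] and of Moser's logarithmic estimate. Fatou's lemma is used for nonlocal positivity in [VV]. Proving that the indicator of the zero set is constant is in the spirit of irreducibility arguments for Dirichlet forms; see [Sc, Lemma 2.60]. For the Laplacian, inequality (6) below is the Hardy–Lane–Emden inequality of [BFR]. No result from these papers is used in the proofs.

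## 3. Proof of Theorem A

### The triangle inequality

Assume that $H$ is convex. Since (C) is trivial for $t=0,1$, fix $0<t<1$. Put
$$F=H^{1/p},\qquad M(b,c)=\big((1-t)b_+^q+tc_+^q\big)^{1/q},\qquad Q(b,c)=\frac{c_+^q}{b^{q-1}},$$
where $M$ is defined on $\mathbb R^2$ and $Q$ on $(0,\infty)\times\mathbb R$.

Each $S\in\{F,M,Q\}$ is nonnegative and positively $1$-homogeneous, and the set $\{S\le1\}$ is convex. For $Q$, this set is $\{c\le b^{1-1/q}\}$. Hence
$$S(Y+Z)\le S(Y)+S(Z).\tag{1}$$
Indeed, if $\alpha>S(Y)$ and $\gamma>S(Z)$, then $(Y+Z)/(\alpha+\gamma)$ is a convex combination of $Y/\alpha$ and $Z/\gamma$, so $S(Y+Z)\le\alpha+\gamma$. In particular, $F$, $M$ and $Q$ are convex and continuous.

For $S\in\{M,Q\}$ and any vector $\xi$, with $\xi\cdot Du>0$ if $S=Q$, we claim that
$$\xi\cdot D\big[S(u,v)\big]\le S(\xi\cdot Du,\ \xi\cdot Dv).\tag{2}$$
Write $w=(u,v)$. By (1), for $h>0$,
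$$\frac{S(w(x'))-S(w(x''))}{h}\le S\Big(\frac{w(x')-w(x'')}{h}\Big)$$
whenever the right side is defined. In the local setting, take $x'=x+h\xi$ and $x''=x$, and let $h\downarrow0$. In the nonlocal setting, take $h=1/|\xi|$, with $(x',x'')=(x,y)$ if $\xi>0$ and $(x',x'')=(y,x)$ if $\xi<0$. The case $\xi=0$ is trivial. This proves (2).

The gradients in (2) exist because $Q$ is $C^1$ and $M$ is $C^1$ where it is positive. At a zero of $M(u,v)$, both $u$ and $v$ vanish with zero gradient, and so does $M(u,v)$, since $0\le M(u,v)\le u+v$.

### The three principles

By homogeneity, a subgradient $\xi$ of $F$ at a point $z$ satisfies
$$\xi\cdot z=F(z),\qquad \xi\cdot z'\le F(z')\quad\text{for all }z'.\tag{3}$$
Note also that $M$ is nondecreasing in both variables, and $Q$ in its second variable.

*Proof of (K).* We have $H(z)/m^\beta=Q(m,F(z))^{p/q}$. The function $Q(m,F(z))$ is nonnegative and convex, and $p/q\ge1$.

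*Proof of (C).* Let $\xi$ be a subgradient of $F$ at $D\sigma_t$. Since $\sigma_t=M(u,v)$, (2) and (3) give
$$F(D\sigma_t)\le M\big(F(Du),F(Dv)\big).$$
Raise this to the power $p$ and use the convexity of $\tau\mapsto\tau^{p/q}$.

*Proof of (P).* If $H(Du)=0$, then $Du$ minimizes $H$, so $a(Du)=0$ and (P) holds. Otherwise let $\xi=\nabla F(Du)$, so that $a(Du)=F(Du)^{p-1}\xi$. Then (2) and (3) give
$$\xi\cdot D\Big(\frac{v^q}{u^{q-1}}\Big)\le\frac{F(Dv)^q}{F(Du)^{q-1}}.$$
Multiply by $F(Du)^{p-1}$.

### The converse

We work in the local setting and no longer assume that $H$ is convex. If (K) holds, setting $m=1$ shows that $H$ is convex.

Given $z,z'\in\mathbb R^N$ and $x_0\in\Omega$, take $u=e^{z\cdot(x-x_0)}$ and $v=e^{z'\cdot(x-x_0)}$. At $x_0$,
$$\nabla\sigma_t=(1-t)z+tz',\qquad \nabla(v^q/u^{q-1})=z+q(z'-z).$$
Thus (C) at $x_0$ says that $H$ is convex. By Euler's identity and Young's inequality, (P) at $x_0$ gives
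$$H(z)+\tfrac qp\,\nabla H(z)\cdot(z'-z)\le\tfrac qp\,H(z')+\big(1-\tfrac qp\big)H(z).$$
This is $H(z)+\nabla H(z)\cdot(z'-z)\le H(z')$, so again $H$ is convex. ∎

## 4. Proof of Theorem B

The hypothesis of (b) implies that of (a), so assume the latter. Let $v\ge0$ be Lipschitz with compact support in $\Omega$. For $0<\varepsilon<1/e$ put
$$\psi_\varepsilon=\frac{v^p}{(u+\varepsilon)^{p-1}},\qquad g_\varepsilon=a(Du)\cdot D\psi_\varepsilon .$$
Since $v$ is bounded, $\psi_\varepsilon$ is a Lipschitz function of the pair $(u,v)$ and so has finite energy. It is nonnegative and compactly supported in $\Omega$. By mollification it belongs to $X$ and is an admissible test function. Therefore
$$\int g_\varepsilon\,d\mu\ge0,\qquad\text{and}\qquad g_\varepsilon\le H(Dv)\quad\mu\text{-a.e.}\tag{4}$$

The second inequality is (P) with $q=p$, applied to $u+\varepsilon$ and $v$. In the local setting $u$ is only weakly differentiable, but this suffices. With $z_\varepsilon=v\,\nabla u/(u+\varepsilon)$, the chain rule gives
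$$g_\varepsilon=\nabla H(z_\varepsilon)\cdot\nabla v-(p-1)H(z_\varepsilon),\tag{5}$$
which equals $H(z_\varepsilon)+\nabla H(z_\varepsilon)\cdot(\nabla v-z_\varepsilon)\le H(\nabla v)$.

Every assertion of the theorem now follows by letting $\varepsilon\downarrow0$.

### Part (a), nonlocal case

By (4), the functions $H(Dv)-g_\varepsilon$ are nonnegative, and their integrals are at most $E(v)<\infty$. If $u(x)>0$, $u(y)=0$ and $v(y)>0$, then
$$g_\varepsilon(x,y)=u(x)^{p-1}\Big(\frac{v(x)^p}{(u(x)+\varepsilon)^{p-1}}-\frac{v(y)^p}{\varepsilon^{p-1}}\Big)\longrightarrow-\infty .$$
By Fatou's lemma, the set $\{u>0\}\times\{u=0,\ v>0\}$ is $\mu$-null, hence Lebesgue-null. Its first factor has positive measure, so its second factor is null. Since $v$ is arbitrary, $u>0$ almost everywhere in $\Omega$.

### Part (a), local case

We have $H(z)\ge C^{-1}|z|^p$ and, by homogeneity, $|\nabla H(z)|\le C_1|z|^{p-1}$. So (5) and $\int g_\varepsilon\ge0$ give
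$$\int_\Omega|z_\varepsilon|^p\,dx\le C_2\int_\Omega|z_\varepsilon|^{p-1}|\nabla v|\,dx.$$
By Hölder's inequality, $\|z_\varepsilon\|_p\le C_2\|\nabla v\|_p$, with $C_2$ independent of $\varepsilon$. Put
$$f_\varepsilon=\frac{\log(u+\varepsilon)}{\log\varepsilon}.$$
Then $v\,\nabla f_\varepsilon=z_\varepsilon/\log\varepsilon\to0$ in $L^p$. Since $v$ is arbitrary, $\nabla f_\varepsilon\to0$ in $L^p_{\rm loc}(\Omega)$.

On the other hand, $f_\varepsilon\to\mathbf 1_{\{u=0\}}$ pointwise, and also in $L^1(\Omega)$ because $|f_\varepsilon|\le1+u$. Hence $\mathbf 1_{\{u=0\}}$ has zero distributional gradient and is almost everywhere constant on the connected set $\Omega$. The constant is $0$ because $u\not\equiv0$.

### Part (b), both cases

Replacing $u$ by $u/\|u\|_q$ replaces $\lambda$ by $\lambda\|u\|_q^{q-p}$. We may therefore assume that $u^q\,dx$ is a probability measure. Testing the equation with $u$ gives $E(u)=\lambda$.

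Testing with $\psi_\varepsilon$ and using (4) gives $\lambda\int_\Omega u^{q-1}\psi_\varepsilon\,dx\le E(v)$. By part (a) and monotone convergence,
$$\lambda\int_\Omega\Big(\frac vu\Big)^p u^q\,dx\le E(v).\tag{6}$$
Since $q\le p$, Jensen's inequality gives
$$\|v\|_q^p=\Big(\int_\Omega\Big(\frac vu\Big)^q u^q\,dx\Big)^{p/q}\le\int_\Omega\Big(\frac vu\Big)^p u^q\,dx.\tag{7}$$
Take $v=|\varphi|$ with $\varphi\in C_c^\infty(\Omega)$. Then
$$\lambda\|\varphi\|_q^p\le E(|\varphi|)\le E(\varphi).$$
By density, $\lambda\|\varphi\|_q^p\le E(\varphi)$ for every $\varphi\in X$, and equality holds for $\varphi=u$. Thus $\lambda=\lambda_{p,q}$ and $u$ is a minimizer. ∎

## 5. Remarks

1. Evenness of $H$, assumed in [BF, §1.2], is needed only for $E(|\varphi|)\le E(\varphi)$. Without it, the choice $v=\varphi_+$ shows that $u$ is a minimizer among nonnegative functions. This is the appropriate statement in that case, since the infima over nonnegative and nonpositive functions may differ; see [M].

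2. Theorems 5.1 and 6.1 of [BF] identify the eigenvalue and assert minimality; they do not assert that the minimizer is unique. For $q<p$ our proof gives this as well, without strict convexity of $H$. By Fatou's lemma, (6) extends to every $0\le v\in X$. If $u$ and $v$ are normalized and $v$ is a minimizer, then equality holds in (7). So $v/u$ is constant, and $v=u$.

3. The Hardy inequalities in [BF] are further applications of (P), and we do not revisit them.

## References

[AH] W. Allegretto, Y. X. Huang, *A Picone's identity for the $p$-Laplacian and applications*, Nonlinear Anal. 32 (1998), 819–830.

[BBL] R. Benguria, H. Brezis, E. H. Lieb, *The Thomas–Fermi–von Weizsäcker theory of atoms and molecules*, Comm. Math. Phys. 79 (1981), 167–180.

[BF0] L. Brasco, G. Franzina, *A note on positive eigenfunctions and hidden convexity*, Arch. Math. 99 (2012), 367–374.

[BF] L. Brasco, G. Franzina, *Convexity properties of Dirichlet integrals and Picone-type inequalities*, Kodai Math. J. 37 (2014), 769–799; arXiv:1403.0280.

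[BFR] L. Brasco, G. Franzina, B. Ruffini, *Schrödinger operators with negative potentials and Lane–Emden densities*, J. Funct. Anal. 274 (2018), 1825–1863.

[DKP] A. Di Castro, T. Kuusi, G. Palatucci, *Local behavior of fractional $p$-minimizers*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 1279–1299.

[DQ] L. M. Del Pezzo, A. Quaas, *A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian*, J. Differential Equations 263 (2017), 765–778.

[DS] J. I. Díaz, J. E. Saá, *Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires*, C. R. Acad. Sci. Paris Sér. I 305 (1987), 521–524.

[FP] G. Franzina, G. Palatucci, *Fractional $p$-eigenvalues*, Riv. Math. Univ. Parma 5 (2014), 373–386.

[FS] R. L. Frank, R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008), 3407–3430.

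[M] S. Mosconi, *A non-smooth Brezis–Oswald uniqueness result*, arXiv:2212.07353.

[Sc] M. Schmidt, *Energy forms*, arXiv:1703.04883.

[Su] Y. Sun, *Sharp Hardy inequalities for the Vladimirov–Taibleson operator on $\mathbb Q_p^n$*, arXiv:2610.04463.

[T] N. S. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967), 721–747.

[VV] O. Volkov, N. Voinalovych, *Isolation of the first eigenvalue of the local and fractional vectorial $p$-Laplacians*, arXiv:2612.06366.
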